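\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\F}{\mathbb{F}}
\newcommand{\FJ}{\mathcal{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Small Representations of Exceptional Groups]{On the Small Irreducible
Representations of the Exceptional Groups of Lie Type in Non-Defining
Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible representations of $F_4(q)$ for $q>2$, and of
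$E_6(q)$, ${^2E_6}(q)$, $E_7(q)$ and $E_8(q)$ for all $q$, in every
non-defining characteristic, up to an explicit degree of order $d^2/q^3$.
Here $d$ is the smallest non-trivial ordinary character degree. Bad primes
are allowed in both characteristics. As a consequence we find the smallest
non-trivial degree, and all representations attaining it, for these groups
and for the simple Ree groups of type ${^2F_4}$ in characteristic~$3$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the representations of small degree of the
exceptional groups of Lie type $G$ over an algebraically closed field $k$
of non-defining characteristic~$\ell$. Let $d_\ell(G)$ be the smallest
dimension of a non-trivial simple $kG$-module. P.~H.~Tiep
\cite[Problem~1.1]{Tiep} asked for $d_\ell(G)$ and for all modules of that
dimension. Applications to maximal subgroups also need a list of all simple
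modules up to a dimension not far below $d_\ell(G)^2$.

For classical groups such lists were obtained in \cite{GT}, \cite{GMST},
\cite{GT2} and \cite{MM}. For the exceptional groups of small rank one can
work with decomposition matrices. In this way F.~Himstedt~\cite{Him}
determined $d_\ell(G)$ for the Ree groups of type ${^2F_4}$ and $\ell>3$,
leaving $\ell=3$ open. For the five families of large rank, the small
ordinary degrees were found by F.~L\"ubeck~\cite{Lue}. The lower bounds for
$d_\ell(G)$ in \cite{LS}, \cite{SZ} were brought to within a small constant
of $d_0(G)$ by C.~Hoffman~\cite{Hof} for $E_6$, $E_7$, $E_8$, and by
K.~Magaard, G.~Malle and Tiep~\cite{MMT} for ${^2E_6}$ and for $F_4$ in odd
characteristic. Such bounds do not say which modules exist. To our
knowledge, no list valid for all $\ell$ and $q$ has been available for these
families.

We give such a list (Theorems~\ref{thm:main} and~\ref{thm:even}). For
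example, in every non-defining characteristic, $E_8(q)$ has exactly two
non-trivial simple modules of dimension less than
$q^{39}(q^2-1)(q^5-1)(q^9-1)$. This bound is about $q^{55}$, while $d_0$ is
about $q^{29}$. We then solve Tiep's problem for the five families, apart
from $F_4(2)$, and settle the case left open in~\cite{Him}
(Theorem~\ref{thm:smalldeg}).

The proofs use neither decomposition matrices of $G$ nor the
unitriangularity theorems of \cite{BDT} and \cite{Roth}, which assume good
defining characteristic. As in~\cite{LS}, we restrict a module $M$ to the
centralizer $QL$ of a long root subgroup. The multiplicity space of a
Heisenberg representation of $Q$ is then a module $\FJ(M)$ for the smaller
group~$L$. The new step is to show that, if $M$ is simple and small, then
$\FJ(M)$ is simple and determines~$M$. We prove this by identities between
idempotents of $p$-subgroups, so the prime $\ell$ plays no role.

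The functor $\FJ$ is a finite analogue of M.~Weissman's Fourier--Jacobi
map~\cite{Wei}. The idea that a small representation should be determined by
its restriction to a parabolic subgroup comes from characteristic~$0$. See
\cite{GS} and \cite{Sal} for groups over local fields, and \cite{GH} for the
notion of rank for finite classical groups.

Section~\ref{sec:nota} fixes notation and collects the known facts we use.
The classification is stated in Sections~\ref{sec:main} and~\ref{sec:even}
and proved in Section~\ref{sec:proofs}. Section~\ref{sec:degrees} treats
smallest degrees. Two tables are given in the Appendix.

\section{Notation and Setup}\label{sec:nota}

\subsection{Group theoretical setup}\label{grp}

Let $q$ be a power of a prime $p$. Let $G$ be a finite group of Lie type
over $\F_q$ of simply connected type $F_4$, $E_6$, ${^2E_6}$, $E_7$ or
$E_8$. For an inductive step we also allow $G=\Spin_{12}^+(q)$. Let $T$ be a
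maximally split torus, $W$ the Weyl group, and $X_\epsilon$ the root
subgroups for the relative root system. For ${^2E_6}(q)$ this system has
type~$F_4$. If $\alpha$ is long, then $X_\alpha\cong\F_q$, and we write
$\langle\epsilon,\alpha\rangle=2(\epsilon,\alpha)/(\alpha,\alpha)$.

Fix a long root $\alpha$ and put
\[
Z=X_\alpha,\qquad
Q=\langle X_\epsilon \mid \langle\epsilon,\alpha\rangle>0\rangle,\qquad
L=\langle X_\epsilon \mid \langle\epsilon,\alpha\rangle=0\rangle .
\]
The following facts are standard; see \cite[Section~4]{CKS}. The group
$N_G(Z)$ is parabolic and acts on $Z$ through $\F_q^\times$. The torus $T$
is transitive on $Z\setminus\{1\}$. We have $C:=C_G(Z)=Q\rtimes L$ and
$|Q|=q^{1+2m}$, with $L$ and $m$ as in Table~A.1. For $\Spin_{12}^+(q)$ we
have $L=\SL_2(q)\times\Spin_8^+(q)$ and $m=8$. Unless $G=F_4(q)$ with $q$
even, commutation is a non-degenerate $\F_q$-bilinear form on $Q/Z$ with
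values in $Z$. We call this the \emph{Heisenberg case}.

Fix a long root $\beta$ with $\langle\beta,\alpha\rangle=1$, and put$\delta=\beta-\alpha$ and $Y=X_\alpha X_\beta$. All such pairs
$(\alpha,\beta)$ are conjugate under $W$. The group
$\langle X_\delta,X_{-\delta}\rangle\cong\SL_2(q)$ acts naturally on
$Y\cong\F_q^2$. Let $D$, $D'$, $A$, $L_0$ be generated by the $X_\epsilon$
for which $(\langle\epsilon,\alpha\rangle,\langle\epsilon,\beta\rangle)$
equals $(1,1)$, $(1,0)$, $(0,1)$, $(0,0)$, respectively. These four groups
centralize $Y$, and the first three are abelian of order $q^{m-1}$. If
$Q_\beta$ is the analogue of $Q$ for the root $\beta$, then
\[
Q=Y\,D\,D'\,X_{-\delta},\qquad Q_\beta=Y\,D\,A\,X_\delta .
\]

\subsection{Ordinary and modular representations}

The field $k$ is algebraically closed of characteristic $\ell\neq p$, where
$\ell=0$ is allowed. Modules are finite-dimensional. We write $\breve\chi$
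for the reduction modulo $\ell$ of an ordinary character $\chi$, and
$\Phi_i$ for the $i$-th cyclotomic polynomial evaluated at $q$. For a linear
character $\theta$ of a $p$-subgroup $P$, let $e_\theta\in kP$ be its
idempotent.

Fix a non-trivial character $\psi$ of $Z$ and put $e=e_\psi$. Let $\gamma$
be the extension of $\psi$ to $Y$ which is trivial on $X_\beta$. Let
$\lambda$ be the extension of $\gamma$ to $Y\times D$ which is trivial
on~$D$. Since the conjugates of $Z$ generate $G$, we have $eM\neq0$ for
every non-trivial simple $kG$-module~$M$.

\subsection{Characters of $A$}\label{charA}

Suppose that we are in the Heisenberg case. Fix a subsystem $\Sigma$ of type
$D_4$ which consists of long roots and contains $\alpha$ and $\beta$. It
contains three roots $\epsilon_1,\epsilon_2,\epsilon_3$ of $A$, and these
are mutually orthogonal. A character of $A$ is \emph{diagonal} if it is
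trivial on all other root subgroups of $A$. Its \emph{rank} is then the
number of $X_{\epsilon_i}$ on which it is non-trivial.

For $G$ of type $F_4$, $E_6$, ${^2E_6}$, $E_7$, $E_8$, the characters of $A$
form the following modules, in this order:
\begin{itemize}
\item the symmetric $3\times3$ matrices, for $L_0=\SL_3(q)$;
\item all $3\times3$ matrices, for $L_0=\SL_3(q)\times\SL_3(q)$;
\item the hermitian $3\times3$ matrices, for $L_0=\SL_3(q^2)$;
\item the alternating $6\times6$ matrices, for $L_0=\SL_6(q)$;
\item a $27$-dimensional module, for $L_0=E_6(q)$.
\end{itemize}
In each case every $L_0$-orbit contains a diagonal character. The number $c$
in Table~A.1 is the smallest length of an orbit of rank $2$ or $3$. This is
linear algebra in the first four cases; for the last see~\cite{Asch}.

\subsection{Characters of small degree}\label{small}

The exceptional groups have the ordinary irreducible characters listed in
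Table~A.2; see \cite{Lue} and \cite[Section~13.9]{Car}. Let $\chi_1$ be the
first character listed for $G$. For $\Spin_{12}^+(q)$, let $\chi_1$ be the
reflection character, of degree $q+q^3+2q^5+q^7+q^9$. In the Heisenberg case
one has $\chi_1(1)<\frac32q^{m+1}$.

We use the following consequence of \cite[Theorem~1.1]{GT} and
\cite[Theorems~2.1 and~2.7]{GMST}. Let $L$ be $\Sp_6(q)$ with $q$ odd,
$\SL_6(q)$ or $\SU_6(q)$, and let $c$ be as in Table~A.1. Then every
non-trivial simple $kL$-module of dimension less than $c$ is a composition
factor of the reduction of an irreducible Weil character. The number of
irreducible Weil characters is $4$, $q-1$, $q+1$, respectively. The number
of their non-trivial composition factors is $4$ (or $2$ if $\ell=2$),
$(q-1)_{\ell'}$, $(q+1)_{\ell'}$, respectively.

\subsection{The functor $\FJ$}\label{FJ}

In the Heisenberg case, $Q$ has a unique simple module $\omega$ lying over
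$\psi$, and $\dim\omega=q^m$. The group $YD$ is maximal abelian in $Q$, so
$\dim e_\lambda\omega=1$. The group $D'$ permutes the extensions of $\gamma$
to $YD$ regularly, so
\begin{equation}\label{eq:gamma}
e_\gamma=\sum_{s\in D'}s\,e_\lambda\,s^{-1}.
\end{equation}
The $q^2-1$ non-trivial characters of $Y$ are conjugate in $G$. Hence, if
$\omega$ has multiplicity $a$ in a $kG$-module $M$, then
\begin{equation}\label{eq:dim}
\dim e_\lambda M=a\qquad\text{and}\qquad \dim M\ge (q^2-1)\,q^{m-1}a .
\end{equation}
In particular $a=1$ for $\chi_1$. So $e\chi_1$ is an extension of $\omega$
to $C$ in characteristic~$0$. Let $\rho$ be its reduction to $k$, and define
the $kL$-module
\[
\FJ(M)=\Hom_Q(\rho,eM).
\]
Then $eM\cong\rho\otimes\FJ(M)$ as $kC$-modules. The functor $\FJ$ is exact
and commutes with reduction modulo $\ell$ on characters.

\section{Small Representations in the Heisenberg Case}\label{sec:main}

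Let $G$ be one of the groups in Table~A.1, and put
\[
b=(q^2-1)\,q^{m-1}c .
\]
Thus $b$ has order $q^{2m-1}$, while $d_0(G)$ has order $q^{m+1}$. All
degrees listed for $G$ in Table~A.2 are less than~$b$.

\begin{theorem}\label{thm:main}
Let $G$ be $F_4(q)$ with $q$ odd, $E_6(q)$, ${^2E_6}(q)$, $E_7(q)$ or
$E_8(q)$, and let $\ell\neq p$.
\begin{enumerate}
\item[(a)] The functor $\FJ$ induces a bijection from the isomorphism
classes of non-trivial simple $kG$-modules of dimension less than $b$ to
those of simple $kL$-modules of dimension less than $c$.
\item[(b)] These $kG$-modules are exactly the non-trivial composition
factors of the reductions of the characters in Table~A.2.
\item[(c)] Their number is as follows.
\begin{center}
\begin{tabular}{ll}\hline
$F_4(q)$ & $5$ if $\ell\neq2$, and $3$ if $\ell=2$\\
$E_6(q)$ & $1+(q-1)_{\ell'}$\\
${^2E_6}(q)$ & $1+(q+1)_{\ell'}$\\
$E_7(q)$ & $1+{}$the number of simple $k\SL_2(q)$-modules\\
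$E_8(q)$ & $2$\\ \hline
\end{tabular}
\end{center}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:dec}
Let $\chi$ be a character of $G$ in Table~A.2, and let $M$ be a non-trivial
simple $kG$-module of dimension less than $b$. The decomposition number of
$(\chi,M)$ for $G$ equals that of $(\FJ(\chi),\FJ(M))$ for $L$.
\end{corollary}

\begin{proof}
Apply the exact functor $\FJ$ to $\breve\chi$ and use
Theorem~\ref{thm:main}(a).
\end{proof}

\section{Small Representations of $F_4(q)$ for Even $q$}\label{sec:even}

For even $q$ the centre of $Q$ in $F_4(q)$ is larger than $Z$, and the
result takes a different form.

\begin{theorem}\label{thm:even}
Let $G=F_4(q)$ with $q>2$ even, and let $\ell\neq2$. There are exactly four
non-trivial simple $kG$-modules of dimension less than
\[
b=\tfrac12\,q^7(q-1)^2(q^2+1)(q^3-1).
\]
The reduction of each of the four characters of $G$ in Table~A.2 has exactly
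one non-trivial composition factor, and these factors are the four modules.
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{The geometry of root subgroups}\label{geom}

Here $G$ is any of the groups of Subsection~\ref{grp}. Given a $kG$-module
$M$, we compute in $\End_k(M)$ and identify elements of $kG$ with their
images there. Consider the condition
\begin{equation}\tag{$*$}
X_\delta\,e_\gamma\subseteq kC\quad\text{in }\End_k(M).
\end{equation}

\begin{proposition}\label{prop:corner}
If $M$ satisfies $(*)$, then $e\,kG\,e=e\,kC$ in $\End_k(M)$.
\end{proposition}

We use the language of the root subgroup geometry~\cite{Coo}. \emph{Points}
are the conjugates of $Z$, and \emph{lines} are the conjugates of $Y$. A
line is the union of $q+1$ points, and each of its non-trivial characters is
trivial on exactly one of them. We need one elementary fact.

\begin{lemma}\label{lem:chain}
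Let $\tau$ be a linear form on $(\F_q^2)^{\otimes s}$. Any two pure tensors
on which $\tau$ is non-zero are joined by a chain of such tensors in which
consecutive members differ in only one factor.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=1$ being trivial. Let the tensors be
$x\otimes u$ and $x'\otimes u'$, with $x,x'\in\F_q^2$. The space $\F_q^2$ is
not the union of two proper subspaces. So we can choose a pure tensor $u''$,
one factor at a time, with $\tau(x\otimes u'')\neq0$ and
$\tau(x'\otimes u'')\neq0$. By induction, $x\otimes u$ is joined to
$x\otimes u''$, and $x'\otimes u''$ is joined to $x'\otimes u'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:corner}]
For a point $P$, let $f_P$ be the sum of the $e_\theta$ over the non-trivial
characters $\theta$ of $P$. For points $P$, $P'$, let $J(P,P')$ be the span
of the elements $g\in G$ with $gP'g^{-1}=P$. Then
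$J(P,P'')J(P'',P')\subseteq J(P,P')$. We claim that
\begin{equation}\label{eq:claim}
f_Pf_{P'}\in J(P,P')\quad\text{for all points }P,P'.
\end{equation}
Granting this, we have $f_Zgf_Z=f_Zf_{gZg^{-1}}\,g\in kN_G(Z)$ for every
$g\in G$. The proposition follows, because $e=ef_Z$ and $ene=0$ for
$n\in N_G(Z)\setminus C$.

By the Bruhat decomposition, we may assume in \eqref{eq:claim} that
$P=X_\xi$ and $P'=X_\eta$ for long roots $\xi$, $\eta$. The case $\xi=\eta$
is clear. We go through the other possible angles between $\xi$ and $\eta$.

\smallskip

\emph{Case 1: angle $\pi/3$.} Here $PP'$ is a line, and $f_Pf_{P'}$ is the
sum of the $e_\theta$ over its characters $\theta$ which are non-trivial on
both $P$ and $P'$. Fix such a $\theta$. After conjugation we may assume
$PP'=Y$, $P=Z$ and $\theta=\gamma$. The group $X_\delta$ fixes $\gamma$ and
is transitive on the points of $Y$ other than $X_\beta$. Choose
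$u\in X_\delta$ with $uP'u^{-1}=Z$. By $(*)$,
\[
e_\gamma=(u^{-1}e_\gamma)\,u\in kC\,u\subseteq J(P,P').
\]
So \eqref{eq:claim} holds for collinear points. This has the following
consequence.

\begin{enumerate}
\item[(C)] Let $a\in J(P',P')$, and let $P'=P_0,P_1,\dots,P_n=P$ be points,
consecutive ones being equal or collinear. If $f_{P_i}a=a$ for all $i$, then
$a=f_{P_n}\cdots f_{P_0}\,a\in J(P,P')$.
\end{enumerate}

\emph{Case 2: angle $\pi/2$.} The roots $\xi$, $\eta$ lie in a subsystem of
long roots of type $A_3$. So $P$ and $P'$ lie in an abelian subgroup
$V\cong\F_q^2\otimes\F_q^2$, the unipotent radical of the stabilizer of a
$2$-space in $\SL_4(q)$. The $1$-spaces spanned by pure tensors are points,
and they include $P$ and $P'$. Two of them are equal or collinear if the
tensors differ in one factor.

Now $f_Pf_{P'}$ is the sum of the $e_\theta$ over the $\theta\in\Irr(V)$
which are non-trivial on $P$ and $P'$. Each $e_\theta$ lies in $J(P',P')$,
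since $V$ is abelian. Write $\theta$ as a linear form on $V$ followed by a
fixed non-trivial character of $\F_q$. Lemma~\ref{lem:chain} and (C) then
give $e_\theta\in J(P,P')$.

\smallskip

\emph{Case 3: angle $2\pi/3$.} The point $R=X_{\xi+\eta}$ is collinear with
$P$ and with $P'$. So $f_Pf_Rf_{P'}\in J(P,P')$, and it remains to treat
$f_P(1-f_R)f_{P'}$.

Choose a subsystem of long roots of type $D_4$ containing $\xi$ and $\eta$.
Let $V$ be generated by its root subgroups $X_\epsilon$ with
$\langle\epsilon,\xi+\eta\rangle>0$. Then
$V/R\cong(\F_q^2)^{\otimes3}$, with the natural action of $\SL_2(q)^3$. The
element $f_P(1-f_R)f_{P'}$ is the sum of the $e_\theta$ over the
$\theta\in\Irr(V/R)$ which are non-trivial on $P$ and $P'$.

Let $\theta'$ be the restriction of such a $\theta$ to the line $P'R$. The
tuple $(P',R,P,\theta')$ is conjugate to $(Z,X_\beta,X_\delta,\gamma)$, so
$(*)$ gives $Pe_{\theta'}\subseteq J(P',P')$. Since $V=C_V(P')P$, we get
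\[
e_\theta=e_\theta e_{\theta'}\in J(P',P').
\]
The preimage in $V$ of the span of a pure tensor is a line. Two independent
pure tensors which differ in one factor can be moved by $\SL_2(q)^3$ into the
images of two root subgroups at angle $\pi/3$. So their spans are the images
of collinear points. By Lemma~\ref{lem:chain}, $P'$ is therefore joined to
$P$ by a chain of collinear points of $V$ on which $\theta$ is non-trivial.
Now (C) gives $e_\theta\in J(P,P')$.

\smallskip

\emph{Case 4: $\xi=-\eta$.} Fix a non-trivial character $\theta$ of $P'$,
and let
\[
H=\{u\in C_G(P')\mid f_P\,e_\theta\,(1-u)\in J(P,P')\}.
\]
This is a subgroup, because $1-uv=(1-v)+(1-u)v$. Let $\epsilon$ be a long
root with $\langle\epsilon,\eta\rangle=1$, and let $u\in X_\epsilon$. By
Cases~3 and~1,
\[
f_P\,e_\theta(1-u)=(f_Pf_{X_\epsilon})(f_{X_\epsilon}f_{P'})\,e_\theta(1-u)
\in J(P,P').
\]
So $H$ contains $X_\epsilon$, and likewise $X_{\eta-\epsilon}$. Hence it
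contains their commutator group $P'$. Taking $u\in P'$ with $\theta(u)\neq1$
gives $f_Pe_\theta\in J(P,P')$. Summing over $\theta$ proves
\eqref{eq:claim}.
\end{proof}

\begin{corollary}\label{cor:inj}
Let $M_1$, $M_2$ be non-trivial simple $kG$-modules such that
$M_1\oplus M_2$ satisfies $(*)$. Then $eM_1$ and $eM_2$ are simple
$kC$-modules, and they are isomorphic only if $M_1\cong M_2$.
\end{corollary}

\begin{proof}
The $eM_i$ are non-zero. So the statement holds with $e\,kG\,e$ in place of
$kC$, as it does for any idempotent in a finite-dimensional algebra. Now
apply Proposition~\ref{prop:corner}.
\end{proof}

\subsection{Modules of low rank}

Suppose that we are in the Heisenberg case. The group $AL_0$ fixes
$\lambda$, so it acts on $e_\lambda M$. We say that $M$ has \emph{low rank}
if
\begin{itemize}
\item every character of $A$ occurring in $e_\lambda M$ is $L_0$-conjugate
to a diagonal character, and
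\item no diagonal character of rank $2$ or $3$ occurs in $e_\lambda M$.
\end{itemize}
This property is preserved by direct sums.

\begin{proposition}\label{prop:low}
A module of low rank satisfies $(*)$. Hence, if $M$ is a non-trivial simple
module of low rank, then $\FJ(M)$ is simple, and it determines $M$ among
such modules.
\end{proposition}

\begin{proof}
We first show that $X_\delta$ acts trivially on $e_\lambda M$. The group
$Q_\beta$ acts on this space through its abelian quotient $Q_\beta/X_\beta$.
Suppose that a character $\theta$ occurs which is non-trivial on $X_\delta$.
Since $L_0$ centralizes $X_\delta$, we may assume that $\theta|_A$ is
diagonal.

Write $Q_\beta/X_\beta=V_0\times V_1$, where $V_0$ comes from the roots in
$\Sigma$ and $V_1$ from the other roots. Both factors are stable under the
group $\SL_2(q)^3$ given by the roots of $\Sigma$ orthogonal to $\beta$.
Moreover $V_0\cong(\F_q^2)^{\otimes3}$, and $\theta$ is trivial on $V_1$. So
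$\theta$ is given by a trilinear form $\tau$, with coordinates $\tau_{ijh}$
for $i,j,h\in\{0,1\}$. The coordinates with $i+j+h=0,1,2,3$ belong to $Z$,
$D$, $A$, $X_\delta$, respectively. Thus
\[
\tau_{000}\neq0,\qquad \tau_{100}=\tau_{010}=\tau_{001}=0,\qquad
\tau_{111}\neq0 .
\]

Consider the binary quadratic forms $x\mapsto\det\tau(x,\cdot,\cdot)$ and
$y\mapsto\det\tau(\cdot,y,\cdot)$, familiar from Bhargava's
cubes~\cite{Bha}. Both have middle coefficient $\tau_{000}\tau_{111}\neq0$.
Choose $x$ and $y$ at which they do not vanish. As $\tau(x,\cdot,\cdot)$ is
non-degenerate, there is $z$ with $\tau(x,y,z)\neq0$. Complete $x$, $y$, $z$
to bases $(x,x')$, $(y,y')$, $(z,z')$ of determinant $1$ with
\[
\tau(x',y,z)=\tau(x,y',z)=\tau(x,y,z')=0 .
\]
The choice of $x$ and $y$ now gives $\tau(x,y',z')\neq0$ and
$\tau(x',y,z')\neq0$.

So $M$ contains a conjugate of $\theta$ which is non-trivial on $Z$, trivial
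on $X_\beta D$, and diagonal of rank at least $2$ on $A$. After conjugation
by an element of $T$, it restricts to $\psi$ on $Z$. It then occurs in
$e_\lambda M$, a contradiction.

Hence $ue_\lambda=e_\lambda$ in $\End_k(M)$ for all $u\in X_\delta$. By
\eqref{eq:gamma},
\[
u\,e_\gamma=\sum_{s\in D'}(usu^{-1})\,e_\lambda\,s^{-1}.
\]
As $u$ normalizes $Y$, we have $usu^{-1}\in C_G(Y)\subseteq C$. This proves
$(*)$. The last statement follows from Corollary~\ref{cor:inj}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\mathcal{M}$ and $\mathcal{N}$ be the two sets of isomorphism classes
in~(a), for $G$ and for $L$. If $M\in\mathcal{M}$, then
$\dim e_\lambda M=\dim\FJ(M)<c$ by \eqref{eq:dim}. So $M$ has low rank, by
Subsection~\ref{charA}. By Proposition~\ref{prop:low}, $\FJ$ is an injection
$\mathcal{M}\to\mathcal{N}$.

Next we bound $\mathcal{N}$. For $G$ of type $F_4$, $E_6$ or ${^2E_6}$ this
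is done in Subsection~\ref{small}. Let $G$ be of type $E_7$ or $E_8$, so
that $L$ is $\Spin_{12}^+(q)$ or $E_7(q)$. Apply Section~\ref{sec:nota} to
the group $L$ and its long root $\epsilon_1$, and mark the resulting objects
with a tilde. Thus $\widetilde L$ is $\SL_2(q)\times\Spin_8^+(q)$ or
$\Spin_{12}^+(q)$. Let $S$ be the spin factor of $\widetilde L$.

Let $N\in\mathcal{N}$ be non-trivial. We claim that $S$ acts trivially on
$\widetilde\FJ(N)$. We have $A=(A\cap\widetilde Q)\times A_1$ with
$A_1=A\cap S$, and $A\cap\widetilde Q$ is maximal abelian in $\widetilde Q$.
Let $\mu$ be the extension of $\widetilde\psi$ to $A\cap\widetilde Q$ which
is trivial on the other root subgroups. As an $A_1$-module, $e_\mu N$ is the
tensor product of $\widetilde\FJ(N)$ with the $1$-dimensional module
$e_\mu\widetilde\rho$.

The group $A_1$ is the natural orthogonal module for a subgroup of $L_0$ of
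type $D_3$ or $D_5$ which fixes $\mu$. It contains
$X_{\epsilon_2}X_{\epsilon_3}$ as a hyperbolic plane. By Witt's theorem, an
extension of $\mu$ to $A$ which is non-trivial on $A_1$ is conjugate to a
diagonal character of rank at least $2$. Since $\dim N<c$, no such character
occurs in $N$. So $A_1$ acts on $\widetilde\FJ(N)$ by scalars. The perfect
group $S$ is generated by conjugates of $A_1$, and the claim follows.

By the claim, $\widetilde A\cap S$ acts on $e_{\widetilde\lambda}N$ by a
single character. This character is fixed by $\widetilde L_0$, so it is
trivial. For $L=E_7(q)$ we have $\widetilde A\subseteq S$. For
$L=\Spin_{12}^+(q)$, the group $\widetilde A$ is the product of
$\widetilde A\cap S$ and one of the three groups
$X_{\widetilde\epsilon_i}$. In both cases $N$ has low rank. By
Proposition~\ref{prop:low} for $L$, the functor $\widetilde\FJ$ therefore
embeds the non-trivial members of $\mathcal{N}$ into the set of simple
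modules of $\widetilde L/S$. This quotient is $\SL_2(q)$ for $G=E_7(q)$, and
is trivial for $G=E_8(q)$.

Now let $\ell=0$. In the five cases we have shown that $|\mathcal{N}|$ is at
most
\[
5,\qquad q,\qquad q+2,\qquad 1+|\Irr(\SL_2(q))|,\qquad 2 .
\]
Table~A.2 exhibits that many members of $\mathcal{M}$. So all the above
injections are bijections in characteristic~$0$.

Finally let $\ell>0$. For $G$ of type $F_4$, $E_6$ or ${^2E_6}$, every
$N\in\mathcal{N}$ occurs in the reduction of the trivial character or of a
Weil character. By the case $\ell=0$, that character is $\FJ(\chi)$ for some
$\chi$ in Table~A.2. Hence $N=\FJ(M)$ for a composition factor $M$ of
$\breve\chi$.

For $G$ of type $E_7$ or $E_8$, the trivial $kL$-module arises in this way
from $\chi_1$. Every simple $k[\widetilde L/S]$-module occurs in the
reduction of $\widetilde\FJ\FJ(\chi)$ for some $\chi$ in Table~A.2. So it
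equals $\widetilde\FJ\FJ(M)$ for a composition factor $M$ of $\breve\chi$.
Thus both injections are again bijections. This proves (a), (b) and~(c).
\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:even}}

Here $L=\Sp_6(q)$. The centre $Z(Q)$ has order $q^7$, and is generated by
$Z$ and the short root subgroups of $Q$. It is the unipotent radical of a
point stabilizer in a subgroup $\Sp_8(q)$ containing $L$. So the characters
$\varphi$ of $Z(Q)$ lying over $\psi$ correspond to the quadratic forms on
$\F_q^6$ which polarize to the symplectic form. They form two $L$-orbits, of
lengths $\frac12q^3(q^3\pm1)$, with stabilizers $O(\varphi)=O_6^\pm(q)$.
Over each $\varphi$ lies a unique simple $kQ$-module $\omega_\varphi$, of
dimension $q^4$. For any $kG$-module $M$ we have
\[
eM=\bigoplus_\varphi\omega_\varphi\otimes N_\varphi ,
\]
where $O(\varphi)$ acts projectively on $N_\varphi$. Consequently
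\begin{equation}\label{eq:dim2}
\dim M\ge\tfrac12\,q^7(q-1)(q^3-1)\sum_\varphi\dim N_\varphi ,
\end{equation}
the sum being over representatives of the two orbits.

The subgroup $\Omega(\varphi)$ of index $2$ in $O(\varphi)$ is $\SL_4(q)$ or
$\SU_4(q)$. By~\cite{LS}, its non-trivial projective representations over
$k$ have degree at least $(q-1)(q^2+1)$. Let $M$ be a direct sum of two
non-trivial simple modules of dimension less than $b$. By \eqref{eq:dim2},
$\Omega(\varphi)$ acts on $N_\varphi$ by scalars for each summand. As
$\Omega(\varphi)$ is perfect, $\omega_\varphi$ has at most one extension to
$Q\,\Omega(\varphi)$. So $e_\varphi M$ is a multiple of that extension. We
show that $M$ satisfies $(*)$.

The spaces $e_\gamma\omega_\varphi$ are pairwise non-isomorphic simple
modules for the normal subgroup $C_Q(Y)$ of $C_G(Y)$. Since
$\Omega(\varphi)$ has index $2$ in $O(\varphi)$ and $\ell\ne2$, Clifford
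theory shows that $e_\gamma M$ is a semisimple $kC_G(Y)$-module.

The group $N_L(X_\beta)$ fixes $\gamma$. It is the stabilizer of a
Lagrangian subspace $\Lambda\subset\F_q^6$, and $C_L(X_\beta)$ consists of
its elements of determinant $1$ on $\Lambda$. For each $\varphi$, choose a
$\varphi$-singular vector $v\neq0$ in $\Lambda$ and extend it to a
hyperbolic pair $(v,v')$. The maps $v\mapsto av$, $v'\mapsto a^{-1}v'$,
extended by the identity on $\langle v,v'\rangle^\perp$, lie in
$\Omega(\varphi)$. They stabilize $\Lambda$ and have determinant $a$ there.
Hence
\[
N_L(X_\beta)=C_L(X_\beta)\cdot\bigl(N_L(X_\beta)\cap\Omega(\varphi)\bigr)
\qquad\text{for every }\varphi .
\]

A $C_G(Y)$-endomorphism of $e_\gamma M$ preserves each space
$e_\gamma\omega_\varphi\otimes N_\varphi$ and acts on it through the second
factor. So it commutes there with $N_L(X_\beta)\cap\Omega(\varphi)$. By the
factorization above, it commutes with all of $N_L(X_\beta)$. By the double
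centralizer theorem, $N_L(X_\beta)\,e_\gamma$ lies in the algebra
$B=kC_G(Y)\,e_\gamma\subseteq\End_k(M)$.

Since $q>2$, there is $t\in T\cap L$ with $\delta(t)=\beta(t)\neq1$. The
group $X_\delta$ normalizes $B$, so $utu^{-1}t^{-1}e_\gamma\in B$ for all
$u\in X_\delta$. These commutators exhaust $X_\delta$, and $(*)$ follows.

By Corollary~\ref{cor:inj}, a non-trivial simple module $M_1$ of dimension
less than $b$ is determined by the simple $kC$-module $eM_1$. This module is
induced from an extension of some $\omega_\varphi$ to $Q\,O(\varphi)$. There
are two orbits, and for each at most two extensions. So there are at most
four possibilities.

For $\ell=0$, the four characters in Table~A.2 have degree less than $b$, so
they realize all four possibilities. These four $C$-modules remain simple
and pairwise non-isomorphic modulo any odd prime. Applying $e$ to the
reductions of the four characters completes the proof. \hfill$\Box$

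\section{Degrees of Irreducible Representations}\label{sec:degrees}

\subsection{Smallest degrees of the exceptional groups}

For an integer $x$, put $\kappa(x)=1$ if $\ell\mid x$, and $\kappa(x)=0$
otherwise.

\begin{theorem}\label{thm:smalldeg}
For every non-defining characteristic $\ell$, the number $d_\ell(G)$ is as
follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}\hline
$G$ & $d_\ell(G)$\\ \hline
$F_4(q)$, $q$ odd & $q^8+q^4+1-\kappa(2)$\\
$F_4(q)$, $q>2$ even & $\frac12q(q^3-1)^2(q^4+1)$\\
$E_6(q)$ & $q\Phi_8\Phi_9-\kappa(\Phi_3\Phi_{12})$\\
${^2E_6}(q)$ & $q\Phi_8\Phi_{18}-\kappa(\Phi_3)$\\
$E_7(q)$ & $q\Phi_7\Phi_{12}\Phi_{14}-\kappa(\Phi_2\Phi_{18})$\\
$E_8(q)$ & $q\Phi_4^2\Phi_8\Phi_{12}\Phi_{20}\Phi_{24}-\kappa(\Phi_{30})$\\
${^2F_4}(r)$, $r=2^{2n+1}>2$ & $\sqrt{r/2}\,(r^2-1)(r^3+1)$\\ \hline
\end{tabular}
\end{center}
There are exactly two simple modules of this dimension for ${^2F_4}(r)$, and
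exactly one in all other cases. The same holds for the simple groups
$G/Z(G)$.
\end{theorem}

For ${^2F_4}(r)$ and $\ell>3$ this is due to L\"ubeck and
Himstedt~\cite[Theorem~6.1]{Him}. For the other groups, the classification
leaves only the number of trivial constituents of $\breve\chi_1$ to be
found.

\begin{proof}
Let $U$ be a Sylow $p$-subgroup of $G$ normalized by $T$. The functor
$M\mapsto M^U$ is exact. It takes a simple module to zero or to a simple
module for the Hecke algebra of $(G,U)$, and in the second case $M^U$
determines $M$. The trivial module goes to the index representation of the
Iwahori--Hecke algebra. So the number of trivial constituents of
$\breve\chi$ is the multiplicity of the index representation in the
reduction of $\chi^U$.

Let $G$ be as in Theorem~\ref{thm:main}, and let $M$ be a non-trivial simple
module of dimension at most $\chi_1(1)$. By \eqref{eq:dim}, $\FJ(M)$ has
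dimension $1$. It is trivial, because $L$ is perfect. By
Theorem~\ref{thm:main}, $M$ is the unique non-trivial composition factor of
$\breve\chi_1$, and it occurs once. The centre of $G$ lies in the kernel of
$\chi_1$. We now count the trivial constituents.

\smallskip

\emph{Types $E_6$, $E_7$, $E_8$.} Here $\chi_1^U$ is the reflection
representation of the Iwahori--Hecke algebra~\cite{CIK}. It has a basis
$(a_s)$ indexed by the nodes of the Dynkin diagram, with action
$T_sv=qv-B(v,a_s)a_s$. Here $B(a_s,a_s)=q+1$, and for $s\neq t$ the value
$B(a_s,a_t)$ is $-\sqrt q$ if $s$, $t$ are adjacent and $0$ otherwise.

Over $k$, the radical of $B$ is a sum of index representations. A submodule
not contained in the radical contains some $a_s$, and hence all of them. So
the quotient by the radical is simple. It is not the index representation,
since no $a_s$ lies in the radical. The required multiplicity is therefore
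the corank of $B$.

The determinant of $B$ is the characteristic polynomial of a Coxeter
element, evaluated at $q$. This is $\Phi_3\Phi_{12}$, $\Phi_2\Phi_{18}$ or
$\Phi_{30}$, respectively. Delete the row of one end node and the column of
another. Up to a unit, the resulting minor is the determinant of the third
arm of the diagram. The arms of lengths $1$ and $2$ give the coprime
integers $\Phi_2$ and $\Phi_3$. So the corank is at most~$1$.

\smallskip

\emph{Type ${^2E_6}$.} Here $\chi_1=\phi'_{2,4}$, and $\chi_1^U$ has
dimension $2$. The two generators with parameter $q^2$ act as the scalar
$q^2$. The other two act by the reflection representation of type $A_2$. The
same argument applies, with $\det B=\Phi_3$.

\smallskip

\emph{Type $F_4$, $q$ odd.} Here $\chi_1$ is the semisimple character
attached to an involution with centralizer of type $B_4$. So $\chi_1^U$ is
the sum of three lines, on which $T$ acts by the three $W$-conjugates of a
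character of order $2$. For $\ell\neq2$ there is no trivial constituent.

Let $\ell=2$. The standard basis elements of the Hecke algebra of $(G,U)$
permute the three lines. Given any stable lattice, the sum of its
intersections with the lines is therefore again stable. On the reduction of
this new lattice $T$ acts trivially, so the algebra acts through $kW$. The
resulting module is induced from a linear character of $W(B_4)$, and this
character is trivial since $\ell=2$. So it is the permutation module on
three points, which has exactly one trivial composition factor.

\smallskip

\emph{Type $F_4$, $q$ even.} For the four characters in Table~A.2, the
spaces $\chi^U$ have dimensions $0$, $2$, $2$, $4$. By
Theorem~\ref{thm:even}, $\breve\chi_1$ is irreducible. The other three
degrees exceed $\chi_1(1)$ by at least $q^4\Phi_8>4$. So the other three
modules are larger.

\smallskip

\emph{Type ${^2F_4}$, $\ell=3$.} Let $d_0$ be the number in the table. We
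first show that every non-trivial real-valued irreducible Brauer character
has degree greater than $d_0$.

Let $Z=Z(U)$ and $R=O_2(N_G(Z))$. We use the following structure of $R$,
which also underlies the bound in~\cite{LS}; see~\cite{Par}.
\begin{itemize}
\item We have $|Z|=r$, $|R|=r^{10}$ and $C_G(Z)/R\cong\Sz(r)$. The group
$N_G(Z)$ is transitive on $Z\setminus\{1\}$.
\item There is an elementary abelian subgroup $E$ of $R$ of order $r^5$,
normal in $N_G(Z)$, with $[E,R]=Z$. The quotient $E/Z$ is the natural module
of $\Sz(r)$.
\item The root subgroup $S$ containing $Z$ is isomorphic to a Sylow
$2$-subgroup of $\Sz(r)$. It lies in $R$ and centralizes $E$, and
$S\cap E=Z(S)=Z$.
\end{itemize}

Let $\psi$ be a non-trivial character of $Z$. The homomorphism
$R\to\Irr(E/Z)$, $g\mapsto\psi([\,\cdot\,,g])$, has non-trivial
$\Sz(r)$-stable image, so it is surjective. Hence $R$ is transitive on the
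$r^4$ extensions of $\psi$ to $E$, with stabilizer $ES$. These extensions
are real. The group $S$ has exactly two irreducible characters over $\psi$.
They have degree $\sqrt{r/2}$ and are complex conjugate. By Clifford theory,
$R$ also has exactly two irreducible characters over $\psi$. They have
degree $r^4\sqrt{r/2}$ and are complex conjugate.

A non-trivial real-valued irreducible Brauer character of $G$ contains both
of them, for every $\psi$. So its degree is at least
\[
2r^4(r-1)\sqrt{r/2}\;>\;(r^4+r^3+r+1)(r-1)\sqrt{r/2}\;=\;d_0 .
\]

We now use the ordinary basic sets of \cite[Section~4]{Him}, with the
numbering of that paper. The unipotent $3$-blocks of positive defect have
the basic set
\[
\chi_1,\ \chi_4,\ \chi_{5,1},\ \chi_7,\ \chi_8,\ \chi_{10},\ \chi_{15},\
\chi_{18},\ \chi_{21}.
\]
All of these are real except $\chi_{15}$. This character agrees with its
complex conjugate $\chi_{16}$ on $3$-regular elements
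\cite[Appendix~B]{Him}. So all Brauer characters in these blocks are real,
and the bound above applies to them.

Among the unipotent characters of defect zero, exactly two have degree
$d_0$, and the others have larger degree \cite[Table~A.1]{Him}. For a
semisimple $3'$-element $s\neq1$ of the dual group $G^*$, the Lusztig series
$\mathcal{E}(G,s)$ is a basic set for the corresponding blocks. So all
Brauer character degrees in these blocks are divisible by
$|G^*:C_{G^*}(s)|_{2'}$. This number exceeds $d_0$ by
\cite[Table~A.2]{Him}.
\end{proof}

\subsection{Remarks on the theorems}

\begin{enumerate}
\item[(a)] Corollary~\ref{cor:dec} and Theorem~\ref{thm:even} give the
decomposition numbers of the characters in Table~A.2 in terms of smaller
groups, except for the multiplicity of the trivial module. That multiplicity
is a decomposition number of a Hecke algebra. We have computed it only
for~$\chi_1$.

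\item[(b)] The bound $b$ in Theorem~\ref{thm:main} falls short of $d_0(G)^2$
by a factor of order $q^3$. Beyond it, characters of $A$ of rank $2$ or $3$
can occur, and Proposition~\ref{prop:low} no longer applies.

\item[(c)] The group $F_4(2)$ and the exceptional covering groups of
$F_4(2)$ and ${^2E_6}(2)$ are not treated here.
\end{enumerate}

\section*{Appendix A: Groups and characters}

\begin{center}
\textsc{Table A.1.} The exceptional groups in the Heisenberg case.

\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llcl}\hline
$G$ & $L$ & $m$ & $c$\\ \hline
$F_4(q)$, $q$ odd & $\Sp_6(q)$ & $7$ & $\frac12q(q-1)(q^3-1)$\\
$E_6(q)$ & $\SL_6(q)$ & $10$ & $q^3(q^2-1)(q^3-1)$\\
${^2E_6}(q)$ & $\SU_6(q)$ & $10$ & $q(q^2+1)(q^2-q+1)(q^3-1)$\\
$E_7(q)$ & $\Spin_{12}^+(q)$ & $16$ & $q^6(q^3-1)(q^5-1)$\\
$E_8(q)$ & $E_7(q)$ & $28$ & $q^{12}(q^5-1)(q^9-1)$\\ \hline
\end{tabular}
\end{center}

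\bigskip

\begin{center}
\textsc{Table A.2.} Non-trivial ordinary characters of small degree.

\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}\hline
$G$ & Degree & Number\\ \hline
$F_4(q)$ & $q^8+q^4+1$ \ (only for odd $q$) & $1$\\
 & $\frac12q\Phi_1^2\Phi_3^2\Phi_8$ & $1$\\
 & $\frac12q\Phi_4\Phi_8\Phi_{12}$ & $2$\\
 & $\frac12q\Phi_2^2\Phi_6^2\Phi_8$ & $1$\\ \hline
$E_6(q)$ & $q\Phi_8\Phi_9$ & $1$\\
 & $q^2\Phi_4\Phi_5\Phi_8\Phi_{12}$ & $1$\\
 & $\Phi_3^2\Phi_6\Phi_9\Phi_{12}$ & $q-2$\\ \hline
${^2E_6}(q)$ & $q\Phi_8\Phi_{18}$ & $1$\\
 & $q^2\Phi_4\Phi_8\Phi_{10}\Phi_{12}$ & $1$\\
 & $\Phi_3\Phi_6^2\Phi_{12}\Phi_{18}$ & $q$\\ \hline
$E_7(q)$ & $q\Phi_7\Phi_{12}\Phi_{14}$ & $1$\\
 & $q^2\Phi_3^2\Phi_6^2\Phi_9\Phi_{12}\Phi_{18}$ & $1$\\
 & $q^3\Phi_7\Phi_9\Phi_{14}\Phi_{18}$ & $1$\\
 & $n_+=(q^5+1)(q^9+1)(q^{14}-1)/(q-1)$ & $\lfloor(q-2)/2\rfloor$\\
 & $n_-=(q^5-1)(q^9-1)(q^{14}-1)/(q+1)$ & $\lfloor q/2\rfloor$\\
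 & $\frac12n_+$ and $\frac12n_-$ \ (only for odd $q$) & $2$ each\\ \hline
$E_8(q)$ & $q\Phi_4^2\Phi_8\Phi_{12}\Phi_{20}\Phi_{24}$ & $1$\\
 & $q^2\Phi_5\Phi_7\Phi_{10}\Phi_{14}\Phi_{15}\Phi_{20}\Phi_{30}$ & $1$\\
\hline
\end{tabular}
\end{center}

\end{document}
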